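# The power of affine invariant tests for multinormality when the dimension is close to the sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest power that an affine invariant test for multivariate normality can have against an independent component alternative when the dimension $d$ is close to the sample size $n$. The components need not be nearly normal: densities of bounded variation and moments of all orders suffice. We show that the likelihood ratio of the maximal invariant is asymptotically log-normal, and that it depends on the data only through Mardia's kurtosis and one measure of multivariate skewness. For identically distributed components, invariant tests begin to have power when $n-d$ is of order $d^{1/2}$ if the excess kurtosis is non-zero, and of order $d^{2/3}$ if only the skewness is non-zero. At both thresholds we give the exact power envelope and a test that attains it. Against leptokurtic components, a suitably tuned test based on the empirical moment generating function is optimal.

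*AMS classification numbers:* 62H15, 62F05, 60B20.

## 1. Introduction

The surveys by Henze (2002) and Ebner and Henze (2020) describe a large number of affine invariant tests for multivariate normality, among them the moment generating function tests of Henze and Jiménez-Gamero (2019). Their theory provides limit distributions and consistency in fixed dimension, whereas comparisons of power rest mostly on simulation. The optimality results of Ferguson (1961), Kuwana and Kariya (1991) and Takemura et al. (2006) keep the sample size fixed and let the alternative approach the normal law. For high dimensions, Chen and Xia (2023) and Bing and Latremouille (2025) propose tests that give up affine invariance.

An invariant statistic can be non-constant as soon as $n\ge d+2$. This paper answers two questions that, to our knowledge, have remained open: how many observations does an invariant test need when $d$ is large, and which test is then the best? We treat the independent component model, a standard non-normal model of high-dimensional statistics (see, e.g., Liu et al., 2026).

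Let $X_1,\dots,X_n$ be i.i.d. copies of a $d$-variate random vector $X$, and let $H_0$ be the hypothesis that $X$ is non-degenerate normal. Write $Y_j=S_n^{-1/2}(X_j-\overline X_n)$ for the scaled residuals, where the sample covariance matrix $S_n$ has divisor $n$. Every affine invariant statistic is a function of the matrix $Q=n^{-1}(Y_i^\top Y_j)_{i,j\le n}$, see Henze (2002). Examples are
$$
b_{1,d}=n\sum_{i,j}Q_{ij}^3,\qquad \widetilde b_{1,d}=n\sum_{i,j}Q_{ii}Q_{ij}Q_{jj},\qquad b_{2,d}=n\sum_iQ_{ii}^2,
$$
the skewness measures of Mardia (1970) and Móri et al. (1993), and Mardia's kurtosis.

The alternatives have the form $X=\mu+BZ$, where $B$ is nonsingular and $Z$ has independent components with mean 0 and variance 1. The $a$th component has density $f_a$ and third and fourth cumulants $\kappa_{3,a}$ and $\kappa_{4,a}$. The densities may depend on $n$, subject to the following condition.

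**(A)** The total variation of $f_a$ and, for each $p$, its $p$th absolute moment are bounded uniformly in $a$ and $n$.

This covers, for instance, uniform, exponential, Laplace, logistic and lognormal components.

Let $z_a\in\mathbb R^n$ collect the $a$th components of $Z_1,\dots,Z_n$. Put $N=n-1$, $\mathbf 1=(1,\dots,1)^\top$ and $\Pi=\mathrm I_n-\mathbf 1\mathbf 1^\top/n$. Then $P=\Pi-Q$ is the orthogonal projector onto
$$
K=\{\mathbf 1,z_1,\dots,z_d\}^\perp,\qquad \dim K=k=n-d-1,
$$
so $K$ is a maximal invariant. Under $H_0$ it is uniformly distributed on the Grassmannian of $k$-dimensional subspaces of $\mathbf 1^\perp$. We denote its density under the alternative by $L$, and we use the subscripts 0 and 1 for the hypothesis and the alternative. Unless stated otherwise, $n\to\infty$ and
$$
n^{9/20}\le k=O(n^{2/3}).\tag{1.1}
$$
This range contains both thresholds.

Our main result is an asymptotic expansion of $\log L$. It is also a statement about random matrices. Nguyen and Vu (2018) proved that $n^c$ coordinates of the normal vector of a random hyperplane, for some small $c>0$, behave like those of a uniform vector. We treat the whole null space $K$ in total variation, and we find the corank at which universality ends.

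Section 2 gives the null distribution of the two relevant statistics. Section 3 states the main theorem and its consequences for power. Section 4 computes the contribution of a single component to $\nabla\log L$, and Section 5 combines these contributions to prove the theorem. Section 6 concludes.

## 2. Asymptotic null distribution of skewness and kurtosis

Define
$$
s_d=2b_{1,d}+3\widetilde b_{1,d}-\frac{9(d+4)}{n+7}\,b_{2,d}.
$$
Let $U_3$ and $U_4$ be $s_d$ and $b_{2,d}$, standardized by their means and standard deviations under $H_0$.

**Theorem 2.1.** *Under $H_0$, the statistics $s_d$ and $b_{2,d}$ are uncorrelated, $\mathbb V_0(s_d)\sim120k^3/n^2$, $\mathbb V_0(b_{2,d})\sim8k^2/n$, and $(U_3,U_4)\xrightarrow{\mathcal D}\mathrm N_2(0,\mathrm I_2)$.*

**Remark 2.2.** The variance of $b_{2,d}$ is known exactly (Mardia, 1974). The combination $2b_{1,d}+3\widetilde b_{1,d}$ is the limit, under extreme weights, of the BHEP statistic (Henze, 1997) and of the statistic of Henze and Jiménez-Gamero (2019). Theorem 2.1 shows that in the range (1.1) its fluctuations are dominated by kurtosis, so the correction in $s_d$ is essential.

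We fix some notation. The Euclidean and Hilbert–Schmidt norms are both written $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ is the corresponding bilinear form, and $\circ$ is the entrywise product. The symbol $\operatorname{diag}$ extracts the diagonal of a matrix, and $\operatorname{Diag}$ forms a diagonal matrix. The letter $G$ denotes a standard normal vector, and $C,c>0$ are generic constants. Put
$$
\varepsilon=n^{-1/6},\qquad \eta=n^{-1/50},\qquad \ell=(\log n)^{3/4}.
$$
A quantity is *negligible* if it is $O(n^{-D})$ for every $D$, and an event is negligible if its probability is. We write $\xi\prec x$ if $\|\xi\|_{L^p}\le C_{p,\delta}n^\delta x$ for all $p$ and all $\delta>0$. The symbol $O_\prec(x)$ stands for a term whose norm is $\prec x$.

Tangent vectors of the Grassmannian at $K$ are matrices $A=PAQ$. They change $P$ by $A+A^\top$ and have length $\|A\|$. The Ricci curvature is $N-2$, so the Bakry–Émery criterion gives
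$$
\operatorname{Ent}(h^2)\le\frac Cn\,\mathbb E\|\nabla h\|^2,\qquad 
\|h-\mathbb Eh\|_{L^p}\le C\sqrt{p/n}\,\big\|\,\|\nabla h\|\,\big\|_{L^p}\quad(p\ge2)\tag{2.1}
$$
for the uniform law. The same holds on a unit sphere of dimension $\asymp n$; see Ledoux (2001) and Aida and Stroock (1994).

Let $V=(k/d)Q-P$, $v=\operatorname{diag}V$ and
$$
F_3=2\sum_{i,j}V_{ij}^3+3v^\top Vv,\qquad F_4=\|v\|^2,\qquad \omega=\|\Pi(P\circ P)\Pi\|_{\rm op}.
$$
Since $Q=(d/N)(\Pi+V)$, $V\mathbf 1=0$ and $\operatorname{tr}V=0$, we have, up to additive constants,
$$
b_{2,d}=n(d/N)^2F_4,\qquad s_d=n(d/N)^3\{F_3+O(1/n)F_4\},\tag{2.2}
$$
where the $O(1/n)$ is deterministic. Moreover,
$$
\nabla F_4=-\tfrac{4N}dP\operatorname{Diag}(v)Q,\qquad 
\nabla F_3=-\tfrac{6N}dP\{2V\circ V+vv^\top+2\operatorname{Diag}(Vv)\}Q.\tag{2.3}
$$

Call $K$ *regular* if $\max_{i,j}|P_{ij}-(k/N)\Pi_{ij}|\le\ell\sqrt k/n$. For regular $K$, any vector $x$ and any tangent vector $A$,
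$$
V_{ij}=O(\ell\varepsilon^4),\quad \|v\|\prec\varepsilon,\quad \|P\operatorname{Diag}(x)\|\le C\varepsilon\|x\|,\quad \|\operatorname{diag}A\|\le C\varepsilon\|A\|.\tag{2.4}
$$

**Lemma 2.3.**

a) *Under (A), $K$ is regular outside a negligible event.*

b) *On the set of regular subspaces, $\|\nabla F_3\|+\|\nabla F_4\|\prec\varepsilon^2$. On this set, $\omega$ and $\|\nabla(x_3F_3+x_4F_4)\|$, where $|x_3|,|x_4|\le1$, have Lipschitz constants $\prec\varepsilon^2$.*

c) *Under $H_0$, $\omega\prec\varepsilon^4$.*

PROOF. a) Impose orthogonality to $z_1,z_2,\dots$ one vector at a time. This produces projectors $P_N=\Pi,\dots,P_k=P$, indexed by their rank. If $x\perp\mathbf 1$ is a unit vector and $z$ is the next column, then
$$
\|P_{j-1}x\|^2=\|P_jx\|^2\Big(1-\frac{\xi_j^2}{j+\sqrt j\chi_j}\Big),\qquad 
\xi_j=\frac{z^\top P_jx}{\|P_jx\|},\quad \chi_j=\frac{\|P_jz\|^2-j}{\sqrt j}.
$$
Given the past, $\xi_j^2$ has mean 1. By the moment inequalities of Whittle (1960) for linear and quadratic forms, all conditional moments of $\xi_j$ and $\chi_j$ are bounded. Outside a negligible event, therefore,
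$$
\log\frac{N\|Px\|^2}k=-\sum_{j>k}\frac{\xi_j^2-1}j+\sum_{j>k}\frac{\xi_j^2\chi_j}{j^{3/2}}+O(n^\delta/k).
$$
The conditional means of the summands add up to $O(k^{-1/2})$. What remains is a martingale with predictable variance $O(1/k)$. After a truncation with negligible effect, its increments are $O(n^\delta/k)$. By the inequality of Freedman (1975), the right-hand side is $O(k^{-1/2}(\log n)^{2/3})$ outside a negligible event. Polarization gives a).

b) For two regular projectors $P,\overline P$ we have $(P-\overline P)_{jj}=\langle(P-\overline P)e_j,(P+\overline P)e_j\rangle$. Hence $\|v-\overline v\|\le C\varepsilon\|P-\overline P\|$. Together with (2.4), this shows that $P\circ P$, $V\circ V$, $vv^\top$, $P\operatorname{Diag}(v)$ and $P\operatorname{Diag}(Vv)$ have Lipschitz constants $\prec\varepsilon^2$. The last four also have norm $\prec\varepsilon^2$. Now use (2.3).

c) We may write $P_{ij}=(g_i-\overline g)^\top T(g_j-\overline g)$, with independent standard normal $g_i\in\mathbb R^k$ and $\|T\|_{\rm op}\prec1/n$. For a unit vector $x\perp\mathbf 1$,
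$$
x^\top(P\circ P)x\le\|T\|_{\rm op}^2\Big(\Big\|\sum_ix_i(g_ig_i^\top-\mathrm I_k)\Big\|+2\|\overline g\|\,\Big\|\sum_ix_ig_i\Big\|\Big)^2.
$$
The vectors $g_ig_i^\top-\mathrm I_k$ are i.i.d., have norm $\prec k$, and have a covariance operator of norm 2. By the matrix Chernoff bound (Tropp, 2012), their Gram matrix has operator norm $\prec n+k^2$. The second term in the bracket is $\prec\sqrt k$, uniformly in $x$. Thus $\omega\prec(n+k^2)/n^2$. ∎

A function as in b) has a Lipschitz extension to the whole Grassmannian with the same constant. By a), passing to this extension changes moments by negligible amounts. We shall do so without comment.

PROOF of Theorem 2.1. Put $p_r(x)=\sum_jx_j^r$. The Laplacian of $\mathbf 1^\perp$ satisfies $\Delta p_3=0$, $\Delta p_4=12(N/n)\|x\|^2$ and $\Delta p_3^2=18(p_4-\|x\|^4/n)$. Hence
$$
h_4=p_4-c_4\|x\|^4,\qquad h_6=p_3^2-\frac9{N+8}\|x\|^2h_4-c_6\|x\|^6
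$$
are harmonic for suitable constants $c_4=O(n^{-1})$ and $c_6=O(n^{-2})$.

Let $(\mathcal Rh)(K)=\mathbb Eh(QG)$. By Wick's formula, $\mathcal Rh_4=3b_{2,d}/n$ and $\mathcal Rh_6=3s_d/n$ up to additive constants. Since $\mathcal R$ commutes with rotations, $U_4$ and $U_3$ are eigenfunctions of the Laplacian of the Grassmannian. Their eigenvalues are $-\lambda_4=-4(N+2)$ and $-\lambda_3=-6(N+4)$. In particular, they are uncorrelated.

Let $h$ be harmonic and homogeneous of degree $2j$, and average it over the unit sphere of the range of $Q$. By the Funk–Hecke formula, this operation multiplies the mean square of $h$ on the sphere by
$$
\mathbb E\,{}_2F_1\big(-j,\,j+\tfrac N2-1;\,\tfrac{N-1}2;\,\Theta\big)
=\frac{(1/2)_j(k/2)_j}{(d/2)_j((N-1)/2)_j}\sim(2j-1)!!\,\frac{k^j}{n^{2j}}.
$$
Here $\Theta$ has the Beta$(\frac{d-1}2,\frac12)$ law, and the equality is the Pfaff–Saalschütz identity; cf. Strichartz (1981). Since $d\sim N$, the ratio $\mathbb E_0(\mathcal Rh)^2/\mathbb Eh(\Pi G)^2$ has the same asymptotics.

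A harmonic polynomial of $\Pi G$ coincides with its top Wiener chaos component. The top components of $p_4$ and $p_3^2$ have squared norms $\sim24n$ and $\sim2(6n)^2$. Those of the subtracted terms are bounded. This gives the two variances.

For fixed $x_3,x_4$, Lemma 2.3 b) shows that $\|\nabla(x_3U_3+x_4U_4)\|$ has Lipschitz constant $\prec\varepsilon^2n^2k^{-3/2}\le n^{119/120}$. By (2.1), its variance is $o(n)$. Polarization yields
$$
\lambda_i^{-1}\langle\nabla U_i,\nabla U_j\rangle\to\delta_{ij}\quad\text{in }L^1(\mathbb P_0).\tag{2.5}
$$
We finish as in Meckes (2009). Integration by parts and (2.5) show that the characteristic function $\phi$ of $(U_3,U_4)$ satisfies $\nabla\phi(x)=-x\phi(x)+o(1)$ locally uniformly. ∎

## 3. The most powerful invariant test

**Theorem 3.1.** *Assume (A) and (1.1), and suppose that the limits*
$$
\tau_3=\lim\sqrt{\frac5{24}}\,\frac{k^{3/2}}{n^2}\sum_{a=1}^d\kappa_{3,a}^2,\qquad 
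\tau_4=\lim\frac{k}{\sqrt8\,n^{3/2}}\sum_{a=1}^d\kappa_{4,a}
$$
*exist and are finite. Put $\tau^2=\tau_3^2+\tau_4^2$. Then, under $H_0$,*
$$
\log L=\tau_3U_3+\tau_4U_4-\frac{\tau^2}2+o_{\mathbb P}(1).
$$

The two sums are Mardia's population skewness and excess kurtosis of $X$. No other feature of the densities enters the limit, although they need not approach the normal density.

Let $\Phi$ be the standard normal distribution function, and let $q_\alpha=\Phi^{-1}(1-\alpha)$. Write $\pi_\alpha$ for the largest power of an affine invariant test of level $\alpha$. Theorems 2.1 and 3.1, the Neyman–Pearson lemma and Le Cam's lemmas give the following result.

**Corollary 3.2.** *Under the conditions of Theorem 3.1, $\pi_\alpha\to\Phi(\tau-q_\alpha)$. If $\tau>0$, this limit is attained by rejecting $H_0$ when $\tau_3U_3+\tau_4U_4>\tau q_\alpha$. The total variation distance between the law of $K$ and the uniform law tends to $2\Phi(\tau/2)-1$.*

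A test may ignore observations, so for fixed $d$ both $\pi_\alpha$ and this distance increase with $n$. Consequently, the distance tends to 0 whenever (A) holds and $k=o(\sqrt n)$, even if (1.1) fails. In that case *every* affine invariant statistic asymptotically has its normal-theory distribution. The same monotonicity yields the extreme values of $c$ in the next corollary, where (1.1) is not assumed.

**Corollary 3.3.** *Let all components have one fixed density satisfying (A), with cumulants $\kappa_3$ and $\kappa_4$, and let $d\to\infty$.*

a) *If $\kappa_4\ne0$ and $(n-d)/d^{1/2}\to c\in[0,\infty]$, then*
$$
\pi_\alpha\to\Phi\big(c|\kappa_4|/\sqrt8-q_\alpha\big).
$$
*For $0<c<\infty$, Mardia's one-sided kurtosis test attains this limit.*

b) *If $\kappa_4=0\ne\kappa_3$ and $(n-d)/d^{2/3}\to c\in[0,\infty]$, then*
$$
\pi_\alpha\to\Phi\big(\sqrt{5/24}\,c^{3/2}\kappa_3^2-q_\alpha\big).
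$$
*For $0<c<\infty$, the test that rejects for large $s_d$ attains this limit.*

c) *If $\kappa_3=\kappa_4=0$ and $n-d=O(d^{2/3})$, then $\pi_\alpha\to\alpha$.*

Henze and Jiménez-Gamero (2019) reject $H_0$ for large values of
$$
T_{n,\beta}=n\int_{\mathbb R^d}\Big(\frac1n\sum_je^{t^\top Y_j}-e^{\|t\|^2/2}\Big)^2e^{-\beta\|t\|^2}\,\mathrm dt.
$$
In their low-dimensional simulations, this test does particularly well against heavy tails. At the first threshold, the corresponding statement is a theorem.

**Corollary 3.4.** *In the setting of Corollary 3.3 a), let $0<c<\infty$ and $\beta=d^{9/10}$. The power of the level $\alpha$ test based on $T_{n,\beta}$ tends to $\Phi(c\kappa_4/\sqrt8-q_\alpha)$. The test is therefore asymptotically most powerful invariant if $\kappa_4>0$, and asymptotically biased if $\kappa_4<0$.*

PROOF. Integration shows that, up to an additive constant, $n(\beta/\pi)^{d/2}T_{n,\beta}$ equals
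$$
\sum_{i,j}e^{\|Y_i+Y_j\|^2/(4\beta)}-2n\Big(1-\frac1{2\beta}\Big)^{-d/2}\sum_je^{\|Y_j\|^2/(4\beta-2)}.
$$
For regular $K$ we have $Y_i^\top Y_j=d\delta_{ij}+O(\ell\sqrt k)$. After multiplication by $e^{-d/\beta}$, everything except the diagonal of the first sum is negligible. Since $\sum_j\|Y_j\|^2=nd$, this diagonal is
$$
\sum_je^{(\|Y_j\|^2-d)/\beta}=n+\frac n{2\beta^2}\big\{b_{2,d}-d^2+O(\ell^3k^{3/2}/\beta)\big\}.
$$
The error in braces tends to 0, whereas $\mathbb V_0(b_{2,d})\to8c^2$. Hence an increasing affine function of $T_{n,\beta}$ equals $U_4+o_{\mathbb P}(1)$. ∎

The proof of Theorem 3.1 occupies the next two sections. Put
$$
\Psi_a=\frac{\kappa_{3,a}^2}{24}F_3+\frac{\kappa_{4,a}}8F_4,\qquad \Psi=\sum_a\Psi_a.
$$
We show that $\nabla\log L$ is close to $\nabla\Psi$. The error is bounded by a small multiple of the Fisher information of the same model with one component deleted, and this bound can be iterated. Deleting a column is a familiar device in the study of null vectors (Tao and Vu, 2010; Nguyen and Vu, 2018).

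## 4. The contribution of a single component

### 4.1. Moment generating functions at Gaussian arguments

We first modify the components. Condition each of them on being at most $n^{1/100}$ in modulus, add an independent $\mathrm N(0,n^{-6})$ variable, and standardize again. By (A), this changes the law of $K$ by $O(1/n)$ in total variation and the cumulants by $O(n^{-6})$. Condition (A) persists. It therefore suffices to prove Theorem 3.1 for the modified laws.

Fix $a$ and drop it from the notation. The score $\psi=-f'/f$, evaluated at a component, is now $\prec n^3$. On the strip $|\operatorname{Re}s|\le3\eta$, the moment generating function $M$ of $f$ has bounded derivatives of each order, and
$$
|sM(s)|+|M'(s)|\le Cn^3\exp\{-n^{-6}(\operatorname{Im}s)^2/8\}.\tag{4.1}
$$
For $|s|\le2\eta$, let
$$
\Lambda(s)=\log M(s)-s^2/2=\kappa_3s^3/6+\kappa_4s^4/24+\cdots.
$$
Let $\chi$ be a smooth cutoff on $\mathbb C$ that equals 1 for $|s|\le\eta$ and 0 for $|s|\ge2\eta$, with $j$th derivatives $O(\eta^{-j})$. For $t\in\mathbb C^n$, define
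$$
W=\sum_j\chi(t_j)\Lambda(t_j),\qquad u_j=\chi(t_j)\Lambda'(t_j),\qquad u_j'=\chi(t_j)\Lambda''(t_j).
$$
The real gradient of $W$ and the vector $u$ are $C\eta$-Lipschitz in $t$, and $u'$ is $C$-Lipschitz.

We use two kinds of complex Gaussian vectors $t$. Write $\Sigma=\mathbb Ett^\top$ and $\widehat\Sigma=\mathbb Et\bar t^\top$.

**(I)** $t=y+ig$, where $y,g$ are independent $\mathrm N(0,P')$, and $P'$ projects onto a regular subspace of dimension $m=k+1$. Here $\Sigma=0$ and $\widehat\Sigma=2P'$.

**(II)** $t=t_\alpha=\alpha QG+iPG$, where $K$ is regular, $\alpha\in\mathbb C$, $|\alpha-\alpha_0|\le\varepsilon$ and $\alpha_0=\sqrt{k/d}$. Here $\Sigma=V+(\alpha^2-\alpha_0^2)Q$ and $\widehat\Sigma=P+|\alpha|^2Q$.

In both cases, $\Sigma$ and $\widehat\Sigma$ have entries $O(\ell\varepsilon^4)$ once a constant of order $O(\varepsilon^2)$ is subtracted from the diagonal. Also $\|t\|_\infty\prec\varepsilon$, so $\chi(t_j)=1$ for all $j$ outside a negligible event. This has two consequences.

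- In moment estimates for $W$, $u$ and $u'$, we may omit $\chi$ and replace $\Lambda$ by a Taylor polynomial of fixed large degree. The error is $\prec n^{-10}$. The factor $e^W$ is always kept as defined.
- In Gaussian integration by parts, we may treat $W$ and $u$ as holomorphic, with derivatives $u$ and $\operatorname{Diag}(u')$. The error is negligible.

Let $:\!\cdot\!:$ denote projection of a monomial onto its top Wiener chaos. Then
$$
u_j=\sum_sb_{sj}:\!t_j^s\!:\,,\qquad b_{sj}=\mathbb E\Lambda^{(s+1)}(t_j)/s!.\tag{4.2}
$$
Each vector $b_s$ is, entrywise, within $O(\ell\varepsilon^4)$ of a constant vector. The entries of $b_0$ and $b_1$ are $O(\varepsilon^2)$.

**Lemma 4.1.** *In both cases, $u^\top\widehat\Sigma\bar u\prec1$ and $W-\mathbb EW\prec1$. In case (I), and in case (II) with $\alpha=\alpha_0$, we have $e^W\prec1$ and $|\mathbb Ee^W|^{-1}\prec1$. In case (I), for each $\delta>0$, the expectation over $g$ satisfies $|\mathbb E_ge^W|\ge n^{-\delta}$ outside a negligible event.*

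PROOF. Regard $W$ as a function of the underlying standard normal vector. Its gradient has squared norm $u^\top\widehat\Sigma\bar u$ outside a negligible event. By (4.2),
$$
\mathbb E\,u^\top\widehat\Sigma\bar u\le2\|\Pi b_0\|^2+C\varepsilon^4\|\widehat\Sigma\|^2+C\sum_{i,j}|\widehat\Sigma_{ij}|^3\le C\ell,
$$
because $\|\widehat\Sigma\|^2=O(\varepsilon^{-4})$. The function $\|\nabla W\|$ is $C\eta$-Lipschitz, so Gaussian concentration gives $\mathbb E\exp(p\|\nabla W\|^2)\le e^{C_p\ell}$ for each $p$ and large $n$. We apply the inequality $\mathbb Ee^{F-\mathbb EF}\le\mathbb Ee^{\pi^2\|\nabla F\|^2/8}$ (Pisier, 1986) to multiples of the real and imaginary parts of $W$. This gives $W-\mathbb EW\prec1$ and $e^{\pm(W-\mathbb EW)}\prec1$. Moreover,
$$
\mathbb EW=O\Big(\sum_j|\Sigma_{jj}|^2+n^{-9}\Big),\tag{4.3}
$$
which is $o(1)$ if $\Sigma=0$ or $\Sigma=V$.

For the lower bounds we use the second-order Poincaré argument of Chatterjee (2009). Let $F(G)$ be centered and complex valued, with Hessian $O(\eta)$ in operator norm and $\mathbb E\|\nabla F\|^2\le C\ell$. Put
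$$
\Gamma=\int_0^1\big\langle\nabla F(G),\nabla F(sG+\sqrt{1-s^2}\,G')\big\rangle\,\mathrm ds,
$$
where $G'$ is an independent copy of $G$. Then $|\mathbb E\Gamma|\le C\ell$ and, by Poincaré's inequality, $\mathbb V\Gamma\le C\ell\eta^2$. The function $\phi(x)=\mathbb Ee^{xF}$ satisfies
$$
\phi'(x)=x\,\mathbb E[\Gamma e^{xF}]=x\phi(x)\,\mathbb E\Gamma+O(\eta e^{C\ell}),\qquad 0\le x\le1.
$$
Thus $\phi(1)=e^{\mathbb E\Gamma/2}+O(\eta e^{C\ell})$, and $|\phi(1)|\ge e^{-C\ell}$ for large $n$. This bounds $|\mathbb Ee^W|$ from below.

In case (I), apply the same argument conditionally on $y$. The function $(\mathbb E_g\|\nabla_gW\|^2)^{1/2}$ is $C\eta$-Lipschitz in $y$, so it is $O(\sqrt\ell)$ outside a negligible event. Finally, $e^{-\mathbb E_gW}\prec1$ by Jensen's inequality. ∎

### 4.2. A local limit theorem

Let $K'$ be the orthogonal complement of $\mathbf 1$ and all columns other than $z=z_a$. Write $P'$ for its projector and $L'$ for its density. With $y=P'z$ we have $K=K'\cap y^\perp$.

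Let $q$ be the conditional density of $y$, given $K'$, with respect to $\mathrm N(0,P')$. Put
$$
\dot q=q\;\mathbb E_1[\psi(z)z^\top-z\psi(z)^\top\mid K',y].
$$
Under $\mathbb P_0$, the subspace $K'$ is uniform and $y$ is $\mathrm N(0,P')$. Under $\mathbb P_1$, the pair $(K',y)$ has density $L'q$. We enlarge the space carrying $\mathbb P_0$ by a vector $g$ as in (I), put $t=y+ig$, and define
$$
\Xi=-P\{\operatorname{Diag}(\widetilde u)+u(t+u)^\top\}Q,\qquad \widetilde u=u'-\kappa_3P(t+u).
$$

**Lemma 4.2.** *Conditionally on a regular $K'$, the $\mathbb P_0$-expectations of*
$$
|q-\mathbb E_ge^W|\qquad\text{and}\qquad\|P\dot qQ-\mathbb E_g[\Xi e^W]\|
$$
*are negligible. So is $\mathbb P_0(q<n^{-\delta}\mid K')$, for each $\delta>0$.*

PROOF. We may assume $\|y\|_\infty\le n^{-1/7}$ and $\|y\|^2\le2m$. Indeed, the opposite event is negligible under both $\mathbb P_0$ and $\mathbb P_1$, and its contribution is handled by Hölder's inequality.

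Fourier inversion on $K'$, along the contour through $y$ (cf. Daniels, 1954), gives
$$
q=\mathbb E_g\prod_jM(t_j)e^{-t_j^2/2}.
$$
Since $\int\psi(x)e^{sx}f(x)\,\mathrm dx=sM(s)$, the same formula gives $\dot q_{ij}$ for $i\ne j$, after $M(t_i)M(t_j)$ is replaced by $t_iM(t_i)M'(t_j)-M'(t_i)t_jM(t_j)$.

Let $J$ be the number of indices with $|g_j|>\eta/2$. On $\{J=0\}$ the two integrands equal $e^W$ and $(t_iu_j-u_it_j)e^W$. We show that $\{J\ge1\}$ contributes negligibly. Put $s=n^{3/5}$.

*The case $1\le J\le s$.* The integrands are bounded by $n^C|e^W|e^{4H^2}$, where
$$
H^2=\max_{|S|\le s}\sum_{j\in S}(|g_j|-\eta/4)_+^2.
$$
By regularity, every principal submatrix of $P'$ of order at most $s$ has operator norm $O(\ell n^{-1/15})$. Hence $H$ is $o(1)$-Lipschitz on $K'$. It vanishes with probability at least $1/2$, so $\mathbb Ee^{pH^2}=O(1)$ for every $p$. The event $\{J\ge1\}$ is negligible, and Hölder's inequality and Lemma 4.1 settle this case.

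*The case $J>s$.* Put $\phi_j(x)=|M(y_j+ix)|/M(y_j)$. The contribution to $q$ is at most
$$
e^{Cn^{11/21}}(2\pi)^{-m/2}\int_{K'}1\{J>s\}\prod_j\phi_j(g_j)\,\mathrm dg.\tag{4.4}
$$
The function $\phi_j$ is the modulus of the characteristic function of a tilted density, which has bounded variance and bounded $L^2$ norm. Hence $\int\phi_j^2\le C$. Its symmetrization has a bounded density, so $\phi_j(x)\le e^{-c\min(x^2,1)}$ by the inequality of Statulevičius (1965). Moreover, $\phi_j(x)\le\exp\{-(1-Cn^{-1/7})x^2/2\}$ for $|x|\le n^{-1/7}$.

Let $\widetilde\phi_j(x)=\phi_j(x)\exp(c\eta^21\{|x|>\eta/2\}/8)$ and $p_j=P'_{jj}\asymp m/n$. Splitting the integral at $\sqrt{p_j}\,|x|=n^{-1/7}$ gives
$$
\int\widetilde\phi_j(\sqrt{p_j}\,x)^{1/p_j}\,\mathrm dx\le\sqrt{2\pi}\,(1+Cn^{-1/7}).
$$
The geometric Brascamp–Lieb inequality (Ball, 1989) states that
$$
\int_{K'}\prod_j\widetilde\phi_j(g_j)\,\mathrm dg\le\prod_j\Big(\int\widetilde\phi_j(\sqrt{p_j}\,x)^{1/p_j}\,\mathrm dx\Big)^{p_j}.
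$$
Since $\sum_jp_j=m$, the expression (4.4) is at most $\exp(Cn^{11/21}-c\eta^2s/8)$. This is negligible, because $\eta^2s=n^{14/25}$. For $\dot q_{ij}$, two of the $\phi_j$ are replaced by the bound (4.1), which costs a factor $n^C$.

We have thus approximated $\dot q$ by $\mathbb E_g[(tu^\top-ut^\top)e^W]$. Integration by parts in $Pg$ gives, up to negligible errors,
$$
\mathbb E_g[P(t+u)e^W]=0,\qquad \mathbb E_g[P(t+u)u^\top e^W]=-\mathbb E_g[P\operatorname{Diag}(u')e^W].
$$
Since $tu^\top-ut^\top=(t+u)u^\top-u(t+u)^\top$, the second assertion follows. The last one follows from the first and Lemma 4.1. ∎

### 4.3. Conditioning on the maximal invariant

Write $\mathbb E_K=\mathbb E_0[\,\cdot\mid K]$. Given $K$, we have
$$
t=\zeta w+iPg,\qquad w=y/\|y\|,\qquad \zeta=\|y\|+iw^\top g.
$$
The variables $w$, $\zeta$ and $Pg$ are independent, $w$ is uniform on the unit sphere of the range of $Q$, and $\|y\|^2$ is $\chi^2_m$ distributed.

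Fix $\delta>0$ and a unit tangent vector $A$ at $K$. Define
$$
\mathcal H=\{|e^W|\le n^\delta,\ \|Pu\|\le n^\delta\},\qquad 
\xi=\langle A,\Xi\rangle=-\langle\operatorname{diag}A,\widetilde u\rangle-u^\top A(t+u),
$$
$$
R=\varepsilon+|\langle\operatorname{diag}A,\widetilde u\rangle|+\|Au\|+\|A^\top u\|+\eta\|At\|.
$$

**Lemma 4.3.** *Conditionally on a regular $K$, and uniformly in $A$, we have $\xi\prec\varepsilon^2$, $R\prec\varepsilon$ and*
$$
\big|\mathbb E_K[\langle A,\Xi-\nabla\Psi_a\rangle e^W1_{\mathcal H}]\big|\prec n^\delta(\varepsilon^4+\omega).
$$

PROOF. We (a) bound moments at $t_\alpha$, (b) replace $t$ by $t_{\alpha_0}$, and (c) evaluate the resulting Gaussian expectation.

<u>Step (a).</u> At $t_\alpha$ we have $\widetilde u=(u'-\kappa_3t)+\kappa_3\alpha QG-\kappa_3Pu$. As functions of $G$, the vectors $u$, $\widetilde u$ and $Qt$ have Jacobians of operator norm $\prec\varepsilon$. Their means, and that of $u'$, are within distance $\prec\varepsilon$ of multiples of $\mathbf 1$.

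Recall that $A\mathbf 1=A^\top\mathbf 1=0$ and $\operatorname{tr}A=0$. Then (2.4), the Gaussian Poincaré inequality and hypercontractivity give
$$
\langle\operatorname{diag}A,\widetilde u\rangle\prec\varepsilon^2,\qquad \|Au\|+\|A^\top u\|+\|At\|\prec\varepsilon.
$$
A second application of Poincaré's inequality yields $\xi-\mathbb E\xi\prec\varepsilon^2$. Next, $\mathbb Eu^\top At=\alpha^2\langle\operatorname{diag}A,\mathbb Eu'\rangle\prec\varepsilon^4$. By (4.2), the covariance of $u_i$ and $u_j$ is $O(\varepsilon^4|\Sigma_{ij}|+|\Sigma_{ij}|^2)$, which gives $\mathbb Eu^\top Au\prec\varepsilon^2$. Hence $\xi\prec\varepsilon^2$. Lemma 4.1 also gives $\|Pu\|\prec1$ and $W-\mathbb EW\prec1$.

<u>Step (b).</u> We can realize $t$ as $t_\alpha$ with the random parameter $\alpha=\zeta/\|QG\|$, where $\zeta$ is independent of $G$. Then $\alpha-\alpha_0\prec n^{-1/2}=\varepsilon^3$.

Each of the scalars and vectors estimated in (a) is a polynomial in $\alpha$. If it is $\prec x$ on the circle $|\alpha-\alpha_0|=\varepsilon$, Cauchy's formula shows that the coefficient of $(\alpha-\alpha_0)^j$ is $\prec x\varepsilon^{-j}$. Its values at $t$ and $t_{\alpha_0}$ therefore differ by $O_\prec(\varepsilon^2x)$.

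The remaining part of $W$ is the deterministic polynomial $\alpha\mapsto\mathbb EW(t_\alpha)$. By (4.3), it is $\prec\varepsilon^2$ whenever $\alpha-\alpha_0\prec\varepsilon^3$. Altogether,
$$
\xi(t)-\xi(t_{\alpha_0})\prec\varepsilon^4,\qquad W(t)-W(t_{\alpha_0})\prec\varepsilon^2.
$$
Moreover, $\xi(t)\prec\varepsilon^2$, $R(t)\prec\varepsilon$, and the complement of $\mathcal H$ is negligible. Since $\|\nabla\Psi_a\|\prec\varepsilon^2$, we may replace $t$ by $t_{\alpha_0}$ and omit $1_{\mathcal H}$, at a cost $\prec n^\delta\varepsilon^4$.

<u>Step (c).</u> Let $t=t_{\alpha_0}$, so that $\Sigma=V$. Put $\widetilde{\mathbb E}F=\mathbb E[Fe^W]/\mathbb Ee^W$. By Lemma 4.1, $|\widetilde{\mathbb E}F|\prec\|F\|_{L^2}$. Define
$$
U=\widetilde{\mathbb E}uu^\top,\qquad D=\operatorname{Diag}(\widetilde{\mathbb E}u')+U.
$$
Integration by parts gives
$$
\widetilde{\mathbb E}t=V\widetilde{\mathbb E}u,\qquad 
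\widetilde{\mathbb E}tu^\top=VD,\qquad 
\widetilde{\mathbb E}tt^\top=V+VDV,\qquad 
\widetilde{\mathbb E}\Xi=-\tfrac NdPDQ.\tag{4.5}
$$
It remains to compute $D$. Here $b_0=\kappa_3v/2+O_\prec(\varepsilon^5)$, $\|b_1\|_\infty\prec\varepsilon^4$ and $\max_j|b_{2j}-\kappa_3/2|\prec\varepsilon^4$.

Put $\nu_s^2=\|\widehat\Sigma^{\circ s}\|_{\rm op}$. Bounding row sums where $s\ge2$, we find
$$
\nu_0=\varepsilon^{-3},\qquad \nu_1\le1,\qquad \nu_2\prec\varepsilon,\qquad \nu_s\prec\varepsilon^3\quad(s\ge3).
$$
Let $m_s$ be the vector with entries $\widetilde{\mathbb E}:\!t_j^s\!:$, and let $m_{r,s}$ be the matrix with entries $\widetilde{\mathbb E}:\!t_i^rt_j^s\!:$. Duality and the isometry of Wiener chaos give
$$
\|m_s\|\prec\nu_s,\qquad \|m_{r,s}\|\prec\nu_r\nu_s,\qquad 
\|\Pi m_{2,2}\Pi\|\prec\|\Pi\widehat\Sigma^{\circ2}\Pi\|_{\rm op}\prec\omega+\varepsilon^4.
$$
The last bound uses $\widehat\Sigma=(1-k/d)P+(k/d)\Pi$.

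By the product formula for Wick monomials, $U$ is a sum, over $r$, $s$ and $l\le\min(r,s)$, of the matrices with entries
$$
l!\binom rl\binom sl\,b_{ri}b_{sj}V_{ij}^l\,(m_{r-l,s-l})_{ij}.
$$
Such a matrix has norm $\prec\theta_{r,l}\theta_{s,l}$, where $\theta_{s,l}=\|b_s\|_\infty\varepsilon^{2l}\nu_{s-l}$. We have $\theta_{0,0},\theta_{2,0},\theta_{2,2}\prec\varepsilon$ and $\theta_{2,1}\prec\varepsilon^2$, while all other $\theta_{s,l}$ are $\prec\varepsilon^3$. Consequently $\|U\|\prec\varepsilon^2$ and
$$
U=b_0b_0^\top+\frac{\kappa_3}2(b_0m_2^\top+m_2b_0^\top)+\frac{\kappa_3^2}4(m_{2,2}+2V\circ V)+O_\prec(\varepsilon^4).
$$

From (4.2) we obtain $\|\widetilde{\mathbb E}u\|\prec\varepsilon$, and hence $\|\widetilde{\mathbb E}t\|\prec\varepsilon$ by (4.5). The analogous expansion of $u'$ then gives $\|\widetilde{\mathbb E}u'\|\prec\varepsilon$. By (4.5), $m_2=\operatorname{diag}(VDV)$, so that
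$$
\|m_2\|\le\|V\circ V\|_{\rm op}\|\widetilde{\mathbb E}u'\|+C\varepsilon\|U\|\prec\varepsilon^3.
$$
Inserting this into the two expansions yields
$$
\widetilde{\mathbb E}u=\frac{\kappa_3}2v+O_\prec(\varepsilon^3),\qquad 
\widetilde{\mathbb E}u'=\frac{\kappa_4}2v+\frac{\kappa_3^2}2Vv+O_\prec(\varepsilon^3).
$$
In view of (2.4),
$$
PDQ=P\Big\{\frac{\kappa_4}2\operatorname{Diag}(v)+\frac{\kappa_3^2}4\big(2V\circ V+vv^\top+2\operatorname{Diag}(Vv)\big)\Big\}Q+O_\prec(\varepsilon^4+\omega).
$$
By (2.3) and (4.5), this says that $\widetilde{\mathbb E}\Xi=\nabla\Psi_a+O_\prec(\varepsilon^4+\omega)$. ∎

## 5. The Fisher information of the maximal invariant

Differentiate the joint density of $z_1,\dots,z_d$ along rotations that fix $\mathbf 1$. This shows that $L$ is weakly differentiable, with
$$
\nabla\log L=\sum_aP\,\mathbb E_1[\psi_a(z_a)z_a^\top-z_a\psi_a(z_a)^\top\mid K]\,Q.\tag{5.1}
$$
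In particular, $\|\nabla\log L\|\prec n^5$ under $\mathbb P_1$. Put $I=\mathbb E_1\|\nabla\log L\|^2$, and let $I_a$ be the same quantity for the model without the $a$th component.

**Proposition 5.1.** *We have*
$$
\mathbb E_1\|\nabla\log L-\nabla\Psi\|^2\prec n^{2/3}+n^2\,\mathbb E_1\omega^2+\eta\max_aI_a.
$$

The proof needs a bound on the matrix $\mathsf Y=(y_1,\dots,y_d)$, where $y_a$ is the vector $y$ of Section 4.2 for the $a$th component.

**Lemma 5.2.** *Under $\mathbb P_1$, $\|\mathsf Y\|_{\rm op}^2\prec n$.*

PROOF. Split the indices into $O(n\log^2n/k)$ blocks of size at most $k/\log^2n$. For one block, let $T$ be the matrix of its columns $z_a$, projected onto the orthogonal complement of $\mathbf 1$ and all other columns. The corresponding block of $\mathsf Y$ is $T(T^\top T)^{-1}\operatorname{Diag}(\|y_a\|^2)$, and $\|y_a\|^2\prec k$.

We use Theorem 1.1 of Rudelson and Vershynin (2015): if a vector has independent coordinates with densities bounded by $C$, its projection onto a $j$-dimensional subspace has a density bounded by $(C'C)^j$. Apply this first with $j=1$ to the coordinates of $\sum_ax_az_a$, and then to the projection defining $T$. For each unit vector $x$ we get $\mathbb P_1(\|Tx\|\le c\sqrt k)\le e^{-k}$.

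An $n^{-2}$-net of the unit sphere has $e^{o(k)}$ points, and $\|T\|\le n^2$ outside a negligible event. Hence the least singular value of $T$ exceeds $c\sqrt k/2$ outside a negligible event. Each block of $\mathsf Y$ thus has squared operator norm $\prec k$, and summation over the blocks completes the proof. ∎

PROOF of Proposition 5.1. We (a) remove a negligible set of subspaces, (b) control the dependence of $L'$ on $w$, and (c) sum over the components.

<u>Step (a).</u> For each $a$ we have $L=\mathbb E_K[L'q]$, and (5.1) becomes $L\nabla\log L=\sum_a\mathbb E_K[L'P\dot qQ]$. Define
$$
\begin{aligned}
e_a={}&\big\|\mathbb E_K[L'(P\dot qQ-q\nabla\Psi_a)]-\mathbb E_K[L'(\Xi-\nabla\Psi_a)e^W1_{\mathcal H}]\big\|\\
&+\mathbb E_K[L'(1+\|y\|^2)1\{q<n^{-\delta}\}].
\end{aligned}
$$
The expectation $\mathbb E_0e_a$ is negligible. For regular $K'$ this follows from Lemmas 4.1 and 4.2. Irregular $K'$ have negligible probability under $L'$ by Lemma 2.3 a), and their contribution is controlled by $\psi\prec n^3$ and $\|\Xi\|\le n^C(1+\|t\|)$.

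Note that $\mathbb P_1(e_a>L/n)\le n\mathbb E_0e_a$. Outside a $\mathbb P_1$-negligible set, therefore, $K$ is regular, $e_a\le L/n$ for all $a$, and $\mathbb E_1[\|\mathsf Y\|_{\rm op}^2\mid K]\le n^{1+\delta}$. By the Cauchy–Schwarz inequality, the exceptional set contributes negligibly to the assertion.

Fix $K$ outside this set, and fix a unit tangent vector $A$. Put
$$
\overline L=\mathbb E_KL',\qquad 
\mathcal F=\langle A,\Xi-\nabla\Psi_a\rangle e^W1_{\mathcal H},\qquad 
\rho_a=\mathbb E_1[1+\|Ay_a\|^2\mid K].
$$
The second term of $e_a$ shows that
$$
\overline L\le2n^\delta L,\qquad \mathbb E_K[L'(1+\|Ay\|^2)]\le2n^\delta L\rho_a.\tag{5.2}
$$
Moreover, $\sum_a\rho_a\le2n^{1+\delta}$. The first term of $e_a$ gives
$$
L\,|\langle A,\nabla\log L-\nabla\Psi\rangle|\le L+\sum_a\overline L\,|\mathbb E_K\mathcal F|+\sum_a\mathbb E_K\big[|L'-\overline L|\,|\mathcal F|\big].\tag{5.3}
$$
By Lemma 4.3 and (5.2), the first sum is at most $Cn^{1+C\delta}L(\varepsilon^4+\omega)$.

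<u>Step (b).</u> Given $K$, the density $L'$ is a function of $w$ alone. We prove a weighted form of Pinsker's inequality, in the spirit of Bolley and Villani (2005). Put
$$
\mathcal X=\min(|\xi|,1)+(R-1)_++\|\nabla\Psi_a\|.
$$
On $\mathcal H$ we have $|\xi|\le2n^\delta(R+\|At\|)$. Distinguishing the cases $|\xi|\le1$ and $|\xi|>1$, we obtain
$$
|\mathcal F|\le Cn^{2\delta}\,\mathcal X\,(1+\|At\|).\tag{5.4}
$$

Fix $\zeta$ and $Pg$, and put $\sigma=|\zeta|/\sqrt n$. The Lipschitz bounds for $u$ and $u'$, together with (2.4), give $\|\nabla_w\xi\|\le C|\zeta|R$ and $\|\nabla_wR\|\le C\eta|\zeta|$. Two applications of (2.1) on the sphere yield
$$
\|\xi\|_{L^p(w)}\le\mathbb E_w|\xi|+C\sqrt p\,\sigma\,\mathbb E_wR+Cp\,\eta\sigma^2.
$$
Since $\min(1,x)\le\sqrt x$, it follows that $\|\mathcal X\|_{L^p(w)}\le C\sqrt p\,b$ for all $p\ge2$, where
$$
b=\mathbb E_w|\xi|+\mathbb E_w(R-1)_++\|\nabla\Psi_a\|+\sigma\,\mathbb E_wR+\sqrt\eta\,\sigma.
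$$
Lemma 4.3 gives $\mathbb E_Kb^2\prec\varepsilon^4+\eta k/n$. By the lower bound in (1.1), this is $\prec\eta k/n$.

Let $h=\sqrt{L'}-\sqrt{\overline L}$ and $J_a=\mathbb E_K\|\nabla_w\sqrt{L'}\|^2$. Then $\mathbb E_wh^2\le2\mathbb V_w(\sqrt{L'})\le CJ_a/n$. Apply the entropy inequality
$$
\mathbb E[h^2F]\le\operatorname{Ent}(h^2)+\mathbb Eh^2\,\log\mathbb Ee^F
$$
with $F=c\mathcal X^2/b^2$, and use (2.1). We get $\mathbb E_w[h^2\mathcal X^2]\le Cb^2J_a/n$, and therefore
$$
\mathbb E_K[h^2\mathcal X^2]\prec\eta kJ_a/n^2.
$$
Next, $\|At\|=|\zeta|\,\|Aw\|$ and $\mathbb E|\zeta|^2=m+1$. Hence (5.2) implies
$$
\mathbb E_K[(L'+\overline L)(1+\|At\|)^2]\le Cn^\delta L\rho_a.
$$
Write $|L'-\overline L|=|h|(\sqrt{L'}+\sqrt{\overline L})$. Then (5.4) and the Cauchy–Schwarz inequality give
$$
\mathbb E_K\big[|L'-\overline L|\,|\mathcal F|\big]\le Cn^{C\delta}\big(\eta k\,n^{-2}J_aL\rho_a\big)^{1/2}.
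$$

<u>Step (c).</u> Insert this into (5.3), apply the Cauchy–Schwarz inequality to the sum over $a$, and maximize over $A$. The result is
$$
L\,\|\nabla\log L-\nabla\Psi\|^2\le Cn^{C\delta}\Big\{Ln^2(\varepsilon^8+\omega^2)+\frac{\eta k}n\sum_aJ_a\Big\}.
$$
The gradient along $w$ is the row $w^\top\nabla\sqrt{L'}$ of the full gradient at $K'$. Under $\mathbb P_0$, given $K'$, the vector $w$ is uniform on the unit sphere of $K'$. Hence $\mathbb E_0J_a=I_a/(4m)$. Integrate with respect to $\mathbb P_0$, and recall that $\delta>0$ is arbitrary. ∎

PROOF of Theorem 3.1. By (2.2) and Theorem 2.1, $\Psi^\circ=\Psi-\mathbb E_0\Psi$ is a linear combination of $U_3$ and $U_4$ whose coefficients tend to $\tau_3$ and $\tau_4$. In particular, $\mathbb E_0\|\nabla\Psi\|^2=O(n)$.

If $F$ is $\lambda$-Lipschitz, then (2.1) and the entropy inequality give
$$
\mathbb E_1F^2\le2(\mathbb E_0F)^2+\frac{C\lambda^2}n\Big(1+\frac In\Big).
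$$
By Lemma 2.3, this applies to $\|\nabla\Psi\|$ and to $n\omega$ with $\lambda\prec n^{2/3}$. Combined with Proposition 5.1, it shows that for large $n$
$$
\mathbb E_1\|\nabla\Psi\|^2\le Cn+n^{-1/2}I,
$$
$$
\mathbb E_1\|\nabla\log L-\nabla\Psi\|^2\le n^{3/4}+n^{-1/2}I+n^{-1/60}\max_aI_a.\tag{5.5}
$$
Thus $I\le Cn+4n^{-1/60}\max_aI_a$.

Deleting a bounded number of components preserves (A), (1.1) and the limits $\tau_3,\tau_4$. We may therefore iterate this inequality a fixed number of times, and then use the crude bound $n^{11}$ that follows from (5.1). We obtain $I=O(n)$ and $\max_aI_a=O(n)$. Now (5.5) and (2.1) give
$$
\mathbb E_1\|\nabla\log L-\nabla\Psi\|^2=o(n),\qquad \mathbb E_0[L\log L]=O(1).\tag{5.6}
$$

Fix $T,T_0>0$, and let $\phi$ be $\log L-\max(\Psi^\circ,-T)$, truncated to $[-T_0,T_0]$. Wherever the truncation is inactive, $L\ge e^{-T-T_0}$. Hence
$$
\mathbb E_0\|\nabla\phi\|^2\le2e^{T+T_0}\,\mathbb E_1\|\nabla\log L-\nabla\Psi\|^2+2\,\mathbb E_0\big[\|\nabla\Psi\|^21\{\Psi^\circ<-T\}\big].
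$$
By (5.6), (2.5) and Chebyshev's inequality, the right-hand side is at most $n(CT^{-2}+o(1))$. Apply Poincaré's inequality, and let first $n$ and then $T$ tend to infinity. It follows that every fixed truncation of $\log L-\Psi^\circ$ has a null variance tending to 0.

By (5.6), the densities $L$ are uniformly integrable, and they have mean 1. Since $\Psi^\circ$ is tight, $\log L-\Psi^\circ$ cannot diverge to $\pm\infty$ in probability along a subsequence. Therefore $\log L-\Psi^\circ=c_n+o_{\mathbb P}(1)$ with bounded constants $c_n$. Finally, $\Psi^\circ\xrightarrow{\mathcal D}\mathrm N(0,\tau^2)$, so uniform integrability forces $c_n\to-\tau^2/2$. ∎

## 6. Conclusions

We have found the sample size at which affine invariant tests begin to detect non-normal independent components, and the exact power that is available there. With a common non-zero excess kurtosis, $d+O(\sqrt d)$ observations give non-trivial power, and $d+o(\sqrt d)$ give none. In the critical range, two classical moment statistics carry all invariant information, so no invariant omnibus test can improve on them. With a suitable weight, the moment generating function test is optimal against leptokurtic components.

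The power bounds concern invariant tests only. Condition (A) excludes discrete components and those with only finitely many moments, such as Student laws. If both $\kappa_3$ and $\kappa_4$ vanish, we have shown that there is no power for $n-d=O(d^{2/3})$. We expect this to persist whenever $n-d=o(d)$, but have not proved it.
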